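\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Borb}{\B_{\mathrm{orb}}}
\newcommand{\Beq}{\B_{\mathrm{eq}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\dimr}{\dim_{\mathrm{r}}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Orbifold completion via covers}
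\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carqueville and Runkel showed that the orbifold completion of a pivotal bicategory is again pivotal, that a second completion adds nothing, and that the target of a 1-morphism with invertible quantum dimension is an orbifold of its source. We give a short, self-contained proof of these statements. It is based on biadjoint 1-morphisms of right dimension one, which we call covers. The orbifold equivalence comes down to one identity for a projector. Completeness follows by applying this equivalence to two covers with the same algebra, and the pivotal structure descends along covers. The argument needs no computation with bimodules over bimodules, no universal property of the completion, and no Nakayama automorphisms.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

To gauge a finite symmetry of a two-dimensional field theory, one lays a network of topological defect lines across the worldsheet. The same prescription works for any defect~$A$ which is a symmetric separable Frobenius algebra, whether or not it comes from a group \cite{FFRS}. Carqueville and Runkel \cite{CR} organised these generalised orbifolds into a bicategory. Given a pivotal bicategory~$\B$ of theories, defects and junction fields, their orbifold completion $\Borb$ has the pairs $(a,A)$ as objects and bimodules as 1-morphisms.

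Let us first see informally why this is a completion. Say that a domain wall~$X$ from~$a$ to~$b$ \textsl{covers}~$b$ if a small bubble of~$a$, bounded by~$X$, can be inserted into~$b$ without changing any correlator. Growing such bubbles until they touch presents~$b$ as the orbifold of~$a$ by $X^\dagger X$; this is the picture from which \cite{CR} starts. Conversely, every orbifold is covered by the theory it comes from. Since bubbles can be drawn inside bubbles, covers compose. An orbifold of an orbifold of~$a$ is therefore covered by~$a$, and so is itself an orbifold of~$a$.

\medskip

In this note we turn the preceding paragraph into a proof, and we show that covers account for the pivotal structure as well. The result is the following, see \cite[Thm.\,4.8 \& Sect.\,5.1]{CR}.

\begin{theorem}[Carqueville--Runkel]\label{thm:main}
Let~$\B$ be a pivotal bicategory in which idempotent 2-morphisms split.
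\begin{enumerate}
\item If $X\in\B(a,b)$ has invertible right quantum dimension, then $A=X^\dagger X$ is a symmetric separable Frobenius algebra, and $X:(a,A)\rightleftarrows(b,I_b):X^\dagger$ is an adjoint equivalence in $\Borb$.
\item $\Borb$ is pivotal, and it contains~$\B$ as a full pivotal subbicategory.
\item The embedding $\Borb\subset(\Borb)_{\mathrm{orb}}$ is an equivalence.
\end{enumerate}
\end{theorem}

The three parts are Theorems~\ref{thm:equiv}, \ref{thm:pivotal} and~\ref{thm:orborb} below. Before that, in Section~\ref{sec:eq}, we prove the versions of (i) and (iii) for the equivariant completion $\Beq$, where~$\B$ need not be pivotal, together with a converse to~(i). These are \cite[Props.\,4.2--4.4]{CR}. We take only definitions from \cite{CR}, and we do not discuss the nondegeneracy results or the Landau-Ginzburg applications given there.

The simplification lies mainly in (ii) and (iii). The original proof of (iii) unpacks an algebra in bimodules, puts a Frobenius structure on its underlying 1-morphism, builds two bimodules over bimodules, and compares nested coequalisers. Carqueville and M\"uller instead deduce (iii) from a universal property for pivotal functors \cite[Prop.\,4.17]{CM}. Here completeness is a formal consequence of the equivalence in~(i), applied inside the twofold completion. No new bimodule is constructed and no functor is extended. For (ii), the route in \cite{CR} is to write down adjoints twisted by Nakayama automorphisms and to check Zorro moves on diagrams decorated with algebra lines; the pivotal axioms are then stated to follow. Here we only observe that every bimodule is a retract of a free one, by maps whose left and right mates agree. The resulting description of the pivotal structure makes the symmetry check in (iii) a tautology. For (i) the gain is small: our argument is the original one, with the identity~\eqref{eq:key} in place of the check of a coequaliser property.

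\medskip

The ingredients all have precedents. The Frobenius algebra of a biadjunction is classical, see \cite[Lem.\,3.4]{Mu}, and idempotence of bimodule constructions goes back to \cite{CKW}. Covers are a biadjoint form of the separable adjunctions of Douglas and Reutter \cite{DR} and the condensations of Gaiotto and Johnson-Freyd \cite{GJF}; the pivotal version appears in \cite{CM}. These three papers are the closest to ours. In particular, viewing the completion as the splitting of higher idempotents is their idea, and Corollary~\ref{cor:unique} is an elementary case of the uniqueness of splittings \cite[Thm.\,2.3.2]{GJF}. Detailed treatments of the non-unital completion are \cite{De,Ka}. Cyclic 2-morphisms come from \cite{CKS,La}. Passing from free bimodules to their retracts is how M\"uger builds Morita contexts \cite{Mu}, and transporting adjunctions along a forgetful functor is familiar from Frobenius monoidal functors \cite{DP}. Other approaches to pivotal structures on bimodules can be found in \cite{FGJS,CL}. What we add is the way these ideas are combined: completeness by two applications of one equivalence, and pivotality by descent.

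\section{Algebraic background}

In this section we fix notation and prove the two standard facts about Frobenius algebras that we need. Throughout, $\B$ is a bicategory in which idempotent 2-morphisms split. By coherence we may suppress associators and unitors. Horizontal composition is written as juxtaposition and vertical composition as~$\circ$. In a formula for a 2-morphism, a 1-morphism stands for its identity.

\subsection{Bicategories with adjoints}

A \textsl{biadjunction} on $X\in\B(a,b)$ consists of a \textsl{partner} $X^*\in\B(b,a)$ and 2-morphisms
\[
\ev: X^*X\to I_a\,,\quad \coev: I_b\to XX^*\,,\quad \tev: XX^*\to I_b\,,\quad \tcoev: I_a\to X^*X
\]
which satisfy the four Zorro moves
\begin{align*}
(X\,\ev)\circ(\coev\,X)&=1_X=(\tev\,X)\circ(X\,\tcoev)\,,\\
(\ev\,X^*)\circ(X^*\,\coev)&=1_{X^*}=(X^*\,\tev)\circ(\tcoev\,X^*)\,.
\end{align*}
A 1-morphism can carry several biadjunctions. Unless we say otherwise, $I_a$ carries the \textsl{trivial} one, and $X^*$ carries the \textsl{flipped} one, with partner~$X$ and the maps with and without tilde exchanged. A composite $ZX$ carries the \textsl{nested} one, with partner $X^*Z^*$ and
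\begin{equation}\label{eq:nested}
\begin{aligned}
\ev_{ZX}&=\ev_X\circ(X^*\,\ev_Z\,X)\,,&\quad \coev_{ZX}&=(Z\,\coev_X\,Z^*)\circ\coev_Z\,,\\
\tev_{ZX}&=\tev_Z\circ(Z\,\tev_X\,Z^*)\,,&\quad \tcoev_{ZX}&=(X^*\,\tcoev_Z\,X)\circ\tcoev_X\,.
\end{aligned}
\end{equation}
Nesting is associative and compatible with flipping.

If~$X$ and~$Z$ carry biadjunctions, a 2-morphism $f:X\to Z$ has two \textsl{mates} $Z^*\to X^*$,
\begin{align*}
{}^*\!f&=(\ev_Z\,X^*)\circ(Z^*fX^*)\circ(Z^*\,\coev_X)\,,\\
f^*&=(X^*\,\tev_Z)\circ(X^*fZ^*)\circ(\tcoev_X\,Z^*)\,.
\end{align*}
We call~$f$ \textsl{cyclic} if ${}^*\!f=f^*$. In these terms the definition in \cite[Sect.\,2.1]{CR} reads as follows. $\B$ is \textsl{pivotal} if every~$X$ has a chosen biadjunction, with partner written $X^\dagger$, such that
\begin{itemize}
\item[(P1)] every 2-morphism is cyclic for the chosen biadjunctions;
\item[(P2)] $1_{ZX}$ is cyclic from the nested biadjunction to the chosen one.
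\end{itemize}
The \textsl{right quantum dimension} of~$X$ is then $\dimr(X)=\tev\circ\coev:I_b\to I_b$.

\subsection{Algebras}

A \textsl{Frobenius algebra} $A\in\B(a,a)$ is an algebra $(\mu,\eta)$ and a coalgebra $(\Delta,\varepsilon)$ with $(\mu A)\circ(A\Delta)=\Delta\circ\mu=(A\mu)\circ(\Delta A)$. As in \cite{CR}, it is \textsl{separable} if $\mu\circ\Delta=1_A$. Put $\kappa=\varepsilon\circ\mu$ and $e=\Delta\circ\eta$. Then
\begin{equation}\label{eq:e}
(\mu A)\circ(Ae)=\Delta=(A\mu)\circ(eA)\,.
\end{equation}
Applying the counit shows that~$A$ has a biadjunction with partner~$A$, both evaluations~$\kappa$, and both coevaluations~$e$. We call it the \textsl{Frobenius biadjunction}. If~$\B$ is pivotal, $A$ is \textsl{symmetric} if
\begin{equation}\label{eq:symmetric}
(\kappa A^\dagger)\circ(A\,\coev_A)=(A^\dagger\kappa)\circ(\tcoev_A\,A)\,,
\end{equation}
that is, if $1_A$ is cyclic from the chosen biadjunction to the Frobenius one.

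\begin{lemma}\label{lem:AX}
For any biadjunction on~$X$, the maps
\begin{equation}\label{eq:AX}
\mu=X^*\,\tev\,X\,,\quad \eta=\tcoev\,,\quad \Delta=X^*\,\coev\,X\,,\quad \varepsilon=\ev
\end{equation}
make $A_X:=X^*X$ a Frobenius algebra, whose Frobenius biadjunction is the nested one. It acts on~$X$ from the right by $\tev\,X$, and on~$X^*$ from the left by $X^*\,\tev$.
\end{lemma}

\begin{proof}
The (co)unit axioms are Zorro moves, and the remaining axioms are instances of the interchange law. For example, the Frobenius relations are obtained by placing
\[
(\tev\,XX^*)\circ(XX^*\,\coev)=\coev\circ\tev=(XX^*\,\tev)\circ(\coev\,XX^*)
\]
between~$X^*$ and~$X$. For $Z=X^*$, both evaluations in~\eqref{eq:nested} are $\varepsilon\circ\mu$ and both coevaluations are $\Delta\circ\eta$.
\end{proof}

\subsection{Tensor products}

Let~$A$ be a separable Frobenius algebra, $M$ a right $A$-module with action~$r$, and~$N$ a left $A$-module with action~$l$. A 2-morphism~$f$ out of $MN$ is \textsl{balanced} if $f\circ(rN)=f\circ(Ml)$. The tensor product $\vartheta:MN\to M\otimes_AN$ is the universal balanced map.

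\begin{lemma}\label{lem:tensor}
The map $p=(r\,l)\circ(MeN):MN\to MN$ is idempotent. If $p=\xi\circ\vartheta$ with $\vartheta\circ\xi=1$, then~$\vartheta$ is a universal balanced map, and it remains so after horizontal composition with any 1-morphisms.
\end{lemma}

\begin{proof}
By~\eqref{eq:e}, both $p\circ(rN)$ and $p\circ(Ml)$ equal $(r\,l)\circ(M\Delta N)$. So~$p$ and $\vartheta=\vartheta\circ p$ are balanced. For balanced~$f$ we have
\[
f\circ p=f\circ(Ml)\circ\big(M(\mu\circ e)N\big)=f\circ(Ml)\circ(M\eta N)=f\,.
\]
Hence $p\circ p=p$, and~$f$ factors through the epimorphism~$\vartheta$. The same argument applies to the modules $LM$ and $NL'$, whose projector is $LpL'$.
\end{proof}

\section{Equivariant bicategory}\label{sec:eq}

We now prove the equivalence and completeness statements without any symmetry condition. In this section~$\B$ need not be pivotal, nor have adjoints.

\subsection{Equivalences from covers}

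By Lemma~\ref{lem:tensor} the usual bicategory of bimodules can be formed over separable Frobenius algebras, with associators induced from~$\B$ and unitors induced by the actions.

\begin{definition}[\cite{CR}]
The objects of the \textsl{equivariant completion} $\Beq$ are the pairs $(a,A)$ with $A\in\B(a,a)$ a separable Frobenius algebra. The category $\Beq((a,A),(b,B))$ consists of the $B$-$A$-bimodules in $\B(a,b)$ and their maps. Composition is the tensor product, and $I_{(a,A)}=A$.
\end{definition}

Identifying~$a$ with $(a,I_a)$ makes~$\B$ a full subbicategory of $\Beq$. The image of an idempotent bimodule map inherits both actions, so idempotents split in $\Beq$ and the construction can be iterated.

\begin{definition}
A \textsl{cover} is a 1-morphism $X:a\to b$ together with a biadjunction such that $\tev\circ\coev=1_{I_b}$.
\end{definition}

It is immediate from~\eqref{eq:nested} that a composite of covers is a cover. Moreover, any biadjunction for which $\delta=\tev\circ\coev$ is invertible can be \textsl{normalised} to a cover by the replacements
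\begin{equation}\label{eq:normalise}
\coev\ \leadsto\ \coev\circ\delta^{-1}\,,\qquad \ev\ \leadsto\ \ev\circ(X^*\delta X)\,.
\end{equation}
This twists one adjunction by the automorphism $\delta^{-1}X$ of~$X$, so the Zorro moves still hold. The multiplication, the unit and the actions in Lemma~\ref{lem:AX} do not change.

\begin{proposition}\label{prop:cover}
If $X:a\to b$ is a cover, then $A=A_X$ is separable and $X:(a,A)\rightleftarrows(b,I_b):X^*$ is an adjoint equivalence in $\Beq$.
\end{proposition}

\begin{proof}
We have $\mu\circ\Delta=X^*(\tev\circ\coev)X=1_A$. By the interchange law and one Zorro move, the projector on $XX^*$ is
\begin{equation}\label{eq:key}
\begin{aligned}
p&=(\tev\,XX^*\,\tev)\circ(XX^*\,\coev\,XX^*)\circ(X\,\tcoev\,X^*)\\
&=\coev\circ(\tev\;\tev)\circ(X\,\tcoev\,X^*)=\coev\circ\tev\,.
\end{aligned}
\end{equation}
Since $\tev\circ\coev=1$, this splits~$p$. Thus $X\otimes_AX^*=I_b$ with $\vartheta=\tev$, while $X^*\otimes_{I_b}X=A$ by definition. Take these two identifications as counit and unit. After composing with the epimorphisms $XA\to X\otimes_AA$ and $AX^*\to A\otimes_AX^*$, their Zorro moves say that~$A$ acts by $\tev\,X$ and $X^*\,\tev$, as it does.
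\end{proof}

\begin{corollary}\label{cor:unique}
If two covers $a\to b$ and $a\to b'$ have the same Frobenius algebra~$A$, then $b\cong b'$ in~$\B$.
\end{corollary}

\begin{proof}
In $\Beq$ both objects are equivalent to $(a,A)$, and $\B\subset\Beq$ is full.
\end{proof}

\subsection{Completeness}

For $(a,A)\in\Beq$, let $F_A:a\to(a,A)$ be~$A$ as a left module over itself, and let $G_A:(a,A)\to a$ be~$A$ as a right module.

\begin{lemma}\label{lem:F}
$F_A$ is a cover in $\Beq$, with partner $G_A$ and Frobenius algebra~$A$.
\end{lemma}

\begin{proof}
We have $G_A\otimes_AF_A=A$ and $F_A\otimes_{I_a}G_A=AA$. Put
\[
\tev=\mu\,,\quad \tcoev=\eta\,,\quad \coev=\Delta\,,\quad \ev=\varepsilon\,.
\]
Here~$\mu$ and~$\Delta$ are bimodule maps by associativity and the Frobenius relations. After cancelling factors $A\otimes_A(-)$ and $(-)\otimes_AA$, the Zorro moves are the four (co)unit axioms, and~\eqref{eq:AX} returns the structure maps of~$A$. The condition on a cover is separability.
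\end{proof}

\begin{theorem}\label{thm:eqeq}
The embedding $\Beq\subset(\Beq)_{\mathrm{eq}}$ is an equivalence.
\end{theorem}

\begin{proof}
The embedding is full, so we need only show that it is essentially surjective. Let $z=((a,A),\mathbb B)$ be an object of $\D=(\Beq)_{\mathrm{eq}}$. Lemma~\ref{lem:F}, applied to~$\B$ and to $\Beq$, gives covers
\[
a\xrightarrow{\ F_A\ }(a,A)\xrightarrow{\ F_{\mathbb B}\ }z
\]
in~$\D$. Their composite is a cover, whose separable Frobenius algebra~$E$ lies in $\D(a,a)=\B(a,a)$. But $F_E:a\to(a,E)$ is another cover with algebra~$E$. By Corollary~\ref{cor:unique} for~$\D$, we have $z\cong(a,E)$.
\end{proof}

\begin{remark}
Since $E=G_A\mathbb BF_A$ is the 1-morphism underlying~$\mathbb B$, the object $(a,E)$ is the one found in \cite[Prop.\,4.2]{CR}. What we have avoided is constructing its Frobenius structure and the equivalence by hand.
\end{remark}

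Composition of covers also gives the converse to Proposition~\ref{prop:cover}.

\begin{proposition}
If $X:(a,A)\rightleftarrows(b,I_b):Y$ is an adjoint equivalence in $\Beq$, then the 1-morphism underlying~$X$ is a cover in~$\B$, with partner underlying~$Y$ and Frobenius algebra isomorphic to~$A$.
\end{proposition}

\begin{proof}
The unit, the counit and their inverses make~$X$ a cover in $\Beq$, and the unit identifies $A_X$ with the trivial Frobenius algebra $I_{(a,A)}$. The underlying 1-morphism $XF_A:a\to b$ is then a cover with partner $G_AY$. By~\eqref{eq:nested} and~\eqref{eq:AX}, the structure maps of its algebra $G_AA_XF_A$ are composed of those of $A_X$ and the adjunction maps of~$F_A$. Hence this algebra is isomorphic to $G_AF_A=A$.
\end{proof}

\section{Orbifold bicategory}

It remains to keep track of symmetry. From now on~$\B$ is pivotal.

\begin{definition}[\cite{CR}]
The \textsl{orbifold completion} $\Borb$ is the full subbicategory of $\Beq$ on the pairs $(a,A)$ with~$A$ symmetric.
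\end{definition}

Both symmetry and pivotality say that certain 2-morphisms are cyclic, so we begin with the formal properties of this notion.

\subsection{Cyclic 2-morphisms}

\begin{lemma}\label{lem:cyclic}
The following hold in any bicategory in which idempotents split.
\begin{enumerate}
\item The identity of a 1-morphism with a fixed biadjunction is cyclic. Vertical composites, horizontal composites and inverses of cyclic 2-morphisms are cyclic.
\item The four maps of a biadjunction are cyclic.
\item Let $i:X\to P$ and $j:P\to X$ satisfy $j\circ i=1_X$, and let~$P$ carry a biadjunction for which $q=i\circ j$ is cyclic. Then~$X$ has a biadjunction for which~$i$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Zorro moves, both mate operations preserve identities and reverse both compositions.

(ii) Let $A=A_X$. By Lemma~\ref{lem:AX}, the mates of $\ev=\varepsilon$ are $(\varepsilon A)\circ e=\eta=(A\varepsilon)\circ e$, and those of $\tcoev=\eta$ are $\kappa\circ(A\eta)=\varepsilon=\kappa\circ(\eta A)$. For the other two maps replace~$X$ by~$X^*$.

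(iii) Split the idempotent ${}^*q=q^*$ as $i'\circ j'$, where $i':X^*\to P^*$ and $j'\circ i'=1_{X^*}$. Put
\begin{align*}
\ev_X&=\ev_P\circ(i'\,i)\,,& \coev_X&=(j\,j')\circ\coev_P\,,\\
\tev_X&=\tev_P\circ(i\,i')\,,& \tcoev_X&=(j'\,j)\circ\tcoev_P\,.
\end{align*}
Moving~$q^*$ across either evaluation of~$P$ turns it into~$q$. So the Zorro composites are $j\circ q\circ i=1_X$ and $j'\circ q^*\circ i'=1_{X^*}$. Both mates of~$i$ equal $j'\circ q^*$.
\end{proof}

In a pivotal bicategory, call a biadjunction on~$X$ \textsl{admissible} if $1_X$ is cyclic from it to the chosen one. When the biadjunction is understood we also call~$X$ admissible. By~\eqref{eq:symmetric}, \textsl{a Frobenius algebra is symmetric if and only if its Frobenius biadjunction is admissible.}

\begin{lemma}\label{lem:admissible}
\begin{enumerate}
\item Every 2-morphism between admissible 1-morphisms is cyclic, and composites of admissible 1-morphisms are admissible.
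\item If $i:X\to P$ is a cyclic split monomorphism and~$P$ is admissible, then so is~$X$.
\item Trivial biadjunctions and flips of admissible biadjunctions are admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (P1), (P2) and Lemma~\ref{lem:cyclic}(i). For (ii), a retraction of~$i$ is cyclic as a map from~$P$ to~$X$ with its chosen biadjunction, and its composite with~$i$ is~$1_X$.

For (iii), let~$J$ be $I_a$ with its chosen biadjunction, and let $u:J\to I_a$ be the identity. The map $Ju:JJ\to J$ is cyclic by~(i), so ${}^*u\,J^*=u^*J^*$. As $J^*\cong I_a$, it follows that~$u$ is cyclic. Next let~$X$ be admissible, and let~$Y$ be $X^*$ with its chosen biadjunction. Then $\tcoev:I_a\to YX$ is cyclic by~(i), and $\tev:XX^*\to I_b$ is cyclic by Lemma~\ref{lem:cyclic}(ii). Hence so is $(Y\,\tev)\circ(\tcoev\,X^*):X^*\to Y$, which is the identity.
\end{proof}

In particular every $I_a$ is symmetric, and $\B\subset\Borb$.

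\subsection{Orbifold equivalences}

\begin{theorem}\label{thm:equiv}
Let $X\in\B(a,b)$ have invertible $\delta=\dimr(X)$, and normalise its chosen biadjunction by~\eqref{eq:normalise}. Then $A=X^\dagger X$ is a symmetric separable Frobenius algebra, and $X:(a,A)\rightleftarrows(b,I_b):X^\dagger$ is an adjoint equivalence in $\Borb$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cover}, only symmetry is left to show. Before normalising, the Frobenius biadjunction of~$A$ is the nested one, which is admissible by Lemma~\ref{lem:admissible}. So its pairing~$\kappa$ satisfies~\eqref{eq:symmetric}. With $\psi=X^\dagger\delta X$, normalising replaces~$\kappa$ by
\[
\ev\circ\big(X^\dagger(\delta\circ\tev)X\big)=\kappa\circ(\psi A)=\kappa\circ(A\psi)\,.
\]
This precomposes both sides of~\eqref{eq:symmetric} with~$\psi$, so they remain equal.
\end{proof}

\subsection{Pivotality and completeness}

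In this subsection juxtaposition denotes composition in $\Borb$. For $X:(a,A)\to(b,B)$, the 1-morphism of~$\B$ underlying~$X$ is
\[
U(X)=G_BXF_A\,,
\]
and similarly $U(f)=G_BfF_A$ for 2-morphisms. Any biadjunction on~$X$ gives a nested one on $U(X)$. We call the former \textsl{good} if the latter is admissible in~$\B$.

\begin{theorem}\label{thm:pivotal}
$\Borb$ has a pivotal structure, extending that of~$\B$, whose admissible biadjunctions are precisely the good ones.
\end{theorem}

\begin{proof}
As $F_A$ and $F_B$ are covers, the maps
\[
i_X=\coev_{F_B}\,X\,\coev_{F_A}\,,\qquad j_X=\tev_{F_B}\,X\,\tev_{F_A}
\]
exhibit~$X$ as a retract of the free bimodule $F_BU(X)G_A$. By Lemma~\ref{lem:cyclic} they are cyclic for any biadjunction on~$X$ and the resulting nested one on $F_BG_BXF_AG_A$.

\textsl{Step 1: every $f:X\to Z$ between good 1-morphisms is cyclic.} Indeed, $U(f)$ is cyclic by Lemma~\ref{lem:admissible}(i), and $f=j_Z\circ(F_BU(f)G_A)\circ i_X$.

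\textsl{Step 2: composites of good 1-morphisms are good.} For good $X:(a,A)\to(b,B)$ and $Z:(b,B)\to(c,C)$, the map
\[
G_CZ\,\coev_{F_B}\,XF_A:\ U(ZX)\lra U(Z)U(X)
\]
is a cyclic split monomorphism with admissible target. Now use Lemma~\ref{lem:admissible}(ii).

\textsl{Step 3: every~$X$ has a good biadjunction.} Give $M=U(X)$ its chosen biadjunction in~$\B$, and give $P=F_BMG_A$ the nested one. Then $U(P)=(G_BF_B)M(G_AF_A)=BMA$, where~$A$ and~$B$ carry their Frobenius biadjunctions by Lemmas~\ref{lem:AX} and~\ref{lem:F}. These are admissible because~$A$ and~$B$ are symmetric, so~$P$ is good. By Step~1 the idempotent $i_X\circ j_X$ of~$P$ is cyclic. Lemma~\ref{lem:cyclic}(iii) therefore gives~$X$ a biadjunction for which $i_X:X\to P$ is cyclic. It is good by Lemma~\ref{lem:admissible}(ii), applied to $U(i_X)$.

Choose a good biadjunction on every 1-morphism. On~$\B$ we keep the given ones, which are good because $F_{I_a}=G_{I_a}=I_a$. Steps~1 and~2 give (P1) and (P2). Good biadjunctions are admissible by Step~1. Conversely, if $1_X$ is cyclic from some biadjunction to a good one, then $U(1_X)$ is cyclic with admissible target, so that biadjunction is good.
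\end{proof}

\begin{theorem}\label{thm:orborb}
The embedding $\Borb\subset(\Borb)_{\mathrm{orb}}$ is an equivalence.
\end{theorem}

\begin{proof}
$(\Borb)_{\mathrm{orb}}$ is a full subbicategory of $(\Beq)_{\mathrm{eq}}$. By the proof of Theorem~\ref{thm:eqeq}, each of its objects $((a,A),\mathbb B)$ is equivalent to $(a,E)$ with $E=G_AG_{\mathbb B}F_{\mathbb B}F_A$. We must show that~$E$ is symmetric. By Lemma~\ref{lem:AX}, the Frobenius biadjunction of~$E$ is the one induced on $U(\mathbb B)$ by the Frobenius biadjunction of~$\mathbb B$. Symmetry of~$\mathbb B$ means that the latter is good. By definition this says that the former is admissible.
\end{proof}

This proves Theorem~\ref{thm:main}. We end by checking that our pivotal structure is the one intended in \cite{CR}; nothing above depends on this.

\begin{remark}
We return to writing composition in~$\B$ by juxtaposition. Let~$X$ be a $B$-$A$-bimodule with actions $l,r$ and a good biadjunction, whose maps we mark by a superscript ``orb''. Since the biadjunction on $U(X)$ is admissible, the common mate of the identity identifies it with the chosen one. So we may take the partner of~$X$ to have underlying 1-morphism $X^\dagger$. In the notation of Lemma~\ref{lem:tensor} we have $M\otimes_A\mu\otimes_AN=\vartheta$ and $M\otimes_A\Delta\otimes_AN=\xi$. Hence~\eqref{eq:nested} gives
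\[
\ev_X=\varepsilon_A\circ\ev^{\mathrm{orb}}_X\circ\vartheta\,,\qquad
\coev_X=\xi\circ\coev^{\mathrm{orb}}_X\circ\eta_B\,,
\]
and likewise with tildes and with $A,B$ exchanged. In particular $\ev_X$ and $\tev_X$ are balanced, so the actions on $X^\dagger$ are obtained by bending those on~$X$. A left module map out of~$B$ is determined by its composite with $\eta_B$. By~\eqref{eq:e}, a right module map into~$A$ is determined by its composite with $\varepsilon_A$. Explicitly,
\begin{align*}
\ev^{\mathrm{orb}}_X&=(\ev_X\,A)\circ(X^\dagger rA)\circ(X^\dagger Xe)\circ\xi\,,\\
\coev^{\mathrm{orb}}_X&=\vartheta\circ(lX^\dagger)\circ(B\,\coev_X)\,,
\end{align*}
together with their mirror images. These are the adjunction maps of \cite[Prop.\,4.7]{CR} for symmetric~$A$ and~$B$.
\end{remark}

\end{document}
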